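# Asymptotically cylindrical Calabi–Yau 3–folds with prescribed K3 surface at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corti, Haskins, Nordström and Pacini constructed asymptotically cylindrical (ACyl) Calabi–Yau 3–folds from almost any weak Fano 3–fold. For a semi-Fano 3–fold with polarising lattice $N$, they showed that a generic $N$–polarised K3 surface appears at infinity. We prove that, for every weak Fano 3–fold, *every* $N$–polarised K3 surface appears at infinity in a smooth ACyl Calabi–Yau 3–fold.

We then determine all the K3 surfaces that appear, by any construction. A complex K3 surface $S$ occurs in the cross-section $\mathbb S^1\times S$ of an ACyl 3–fold with holonomy $\mathrm{SU}(3)$ if and only if it carries a line bundle of square $2,4,\dots,18$ or $22$. The same condition characterises the K3 surfaces that are anticanonical divisors in smooth projective 3–folds.

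## 1 Introduction

Let $Z$ be a smooth projective 3–fold fibred over $\mathbb P^1$ by anticanonical K3 surfaces, and let $S$ be a smooth fibre. By work of Tian–Yau [TY], Kovalev [Kov] and Haskins–Hein–Nordström [HHN], the complement $Z\setminus S$ carries Ricci-flat Kähler metrics asymptotic to the cylinder $\mathbb R^+\times\mathbb S^1\times S$. These ACyl Calabi–Yau 3–folds are the pieces of the twisted connected sum construction of compact $\mathrm G_2$–manifolds [Kov, CHNP2]. Two pieces can be glued only if their K3 surfaces match, so it is important to know which K3 surfaces can be placed at infinity.

Kovalev obtained suitable 3–folds $Z$ from Fano 3–folds, and Kovalev–Lee [KL] obtained others from non-symplectic involutions. Corti–Haskins–Nordström–Pacini [CHNP] enlarged the supply enormously by using weak Fano 3–folds $Y$, assuming that $|-K_Y|$ has two smooth members meeting transversally. An anticanonical K3 surface in $Y$ is polarised by the lattice $N$ coming from $\operatorname{Pic}Y$. Extending a theorem of Beauville [Be], they proved that a *generic* $N$–polarised K3 surface occurs when $Y$ is semi-Fano [CHNP, Theorem 6.8]. The Kähler classes they obtain fill an open subcone of the ample cone.

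Recently Kaloghiros–Liu–Petracci–Zhao [KLPZ, Theorem 3.4] extended Beauville's deformation theorem to all Gorenstein terminal weak Fano 3–folds. They also conjecture that every K3 surface of genus 12 lies on a Gorenstein canonical degeneration of a Fano 3–fold of that genus.

Our existence theorem removes the word "generic", and makes no assumption on $Y$.

> *Let $Y$ be any weak Fano 3–fold, with polarising lattice $N$. Every $N$–polarised K3 surface occurs at infinity in a smooth, simply connected ACyl Calabi–Yau 3–fold. Every Kähler class in $N_{\mathbb R}$ is a limit of classes that occur.* (Theorem 5.2)

The theorem applies equally to the lattice of any simply connected $Z$ as above, whatever its origin. It leads to a complete answer to the question of which complex K3 surfaces occur. Write
$$\Sigma=\{2,4,6,8,10,12,14,16,18,22\}.$$

> *A K3 surface occurs at infinity in an ACyl Calabi–Yau 3–fold with holonomy $\mathrm{SU}(3)$ if and only if its Picard lattice represents an element of $\Sigma$.* (Theorem 6.1)

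The elements of $\Sigma$ are the degrees of the Fano 3–folds of Picard rank and index one. Their relation to *general* polarised K3 surfaces is classical: see Mukai [Mu] and Beauville [Be]. What is new is that the same ten numbers govern all K3 surfaces and all ambient 3–folds. For instance, every projective K3 surface of Picard rank at least 12 occurs, and 12 is optimal.

These results have three limits. We obtain a dense set of Kähler classes and do not decide the remaining ones. The topology of our 3–fold may depend on $S$, and we do not impose the primitivity and torsion conditions of [CHNP, Definition 5.1]. Like [CHNP], we consider only cross-sections of product form.

The paper is organised as follows. Section 2 reduces the problem to algebraic geometry, and Section 3 collects the results that we quote from birational geometry.

Section 4 proves that singularities away from $S$ can be removed without changing $S$. This adapts the smoothing method of Namikawa–Steenbrink [NS], using a double cover as in Minagawa [Mi].

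Section 5 shows that a family of fibred 3–folds has a limit with canonical singularities whenever its K3 surfaces have a smooth polarised limit. The main tool is Kollár's theorem on minimal log canonical centres. The existence theorem follows.

Section 6 proves the classification, using Mori theory and Prokhorov's bound on the degree of a $\mathbb Q$–Fano 3–fold. Section 7 gives examples.

## 2 ACyl Calabi–Yau 3–folds and anticanonical pairs

We work over $\mathbb C$. We write $L$ for the K3 lattice, and call a class of square $-2$ a *root*. Standard facts on K3 surfaces can be found in [Hu]. A *weak Fano 3–fold* is a smooth projective 3–fold with $-K$ nef and big. ACyl Calabi–Yau manifolds are as in [CHNP, Definition 2.4]; in particular, they converge exponentially to their asymptotic cylinder.

**Definition 2.1.** A Kähler class $k$ on a K3 surface $S$ is *realised* if some simply connected ACyl Calabi–Yau 3–fold is asymptotic to the product $\mathbb R^+\times\mathbb S^1\times S$, where $S$ has its Ricci-flat metric in the class $k$.

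**Definition 2.2.** An *anticanonical pair* $(X,S)$ consists of a simply connected normal projective 3–fold $X$ with canonical singularities, and a smooth K3 surface $S\in|-K_X|$ contained in the smooth locus of $X$. Its *polarising lattice* $N(X,S)$ is the saturation in $H^2(S;\mathbb Z)$ of the image of $\operatorname{Cl}X$.

The pair is *fibred* if $\mathcal O_S(S)$ is trivial. It is a *block* if it is fibred and $X$ is smooth.

A weak Fano 3–fold is simply connected and has a smooth anticanonical K3 surface [CHNP, Theorem 4.7 and proof of Proposition 5.7]. It therefore gives an anticanonical pair.

**Lemma 2.3.** *Let $(X,S)$ be an anticanonical pair.*

1. *$H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$.*
2. *If the pair is fibred, then $|S|$ is a base point free pencil, defining $f\colon X\to\mathbb P^1$.*
3. *If the pair is a block, then $X\setminus S$ is simply connected.*

*Proof.* A resolution of $X$ is simply connected [Ta] and the singularities are rational, so $H^1(\mathcal O_X)=0$. The sequence $0\to K_X\to\mathcal O_X\to\mathcal O_S\to0$ then gives $H^1(K_X)=0$, and (1) follows by Serre duality. Part (2) follows from (1) and the sequence $0\to\mathcal O_X\to\mathcal O_X(S)\to\mathcal O_S\to0$.

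For (3), we first find a section of $f$. Let $\psi$ be the contraction of a $K_X$–negative extremal ray. Since $-K_X=f^*\mathcal O(1)$ is $\psi$–ample, the fibres of $\psi$ have dimension at most one. By Mori [Mo], $\psi$ is either the blow-up of a smooth curve or a conic bundle over a smooth surface $B$.

In the second case $B$ is simply connected with $p_g=0$, so $K_B\not\equiv0$. The discriminant $\Delta$ satisfies $-4K_B\equiv\psi_*(K_X^2)+\Delta$, and $K_X^2=0$, so there are singular conics. In both cases, then, some curve has anticanonical degree one. Such a curve is a section.

Over the regular values in $\mathbb C=\mathbb P^1\setminus f(S)$, the map $f$ is a bundle with simply connected fibres. Hence $\pi_1(X\setminus S)$ is generated by loops in the section. These are contractible, since the section meets $X\setminus S$ in a copy of $\mathbb C$. ∎

All the analysis that we need is contained in the next result; see [HHN, Theorems B–D] and [CHNP, Section 2].

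**Theorem 2.4.**

1. *If $(Z,S)$ is a block, then the restriction to $S$ of any Kähler class on $Z$ is realised by an ACyl Calabi–Yau structure on $Z\setminus S$, with holonomy $\mathrm{SU}(3)$.*
2. *If an ACyl Calabi–Yau 3–fold with holonomy $\mathrm{SU}(3)$ is asymptotic to the product $\mathbb R^+\times\mathbb S^1\times S$, with $S$ a K3 surface, then $S$ is an anticanonical divisor in a smooth projective 3–fold.*

In [HHN], part (2) is stated for simply connected manifolds. Holonomy $\mathrm{SU}(3)$ forces the fundamental group to be finite, and the universal cover has one end by the splitting theorem. Passing to that cover only lengthens the circle.

## 3 Preliminaries from birational geometry

We use the terminology of Kollár–Mori [KM2]. A 3–fold with canonical singularities has a *terminalisation*: a projective crepant birational morphism from a $\mathbb Q$–factorial terminal 3–fold [KM2, Section 6.3]. It is an isomorphism over the smooth locus. Birational projective varieties with canonical singularities have the same fundamental group [Ta].

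### Log Calabi–Yau pairs

Let $\Theta$ be a rational form of top degree on a normal variety $X$, with $\operatorname{div}\Theta=-\Delta\le0$. The log discrepancy of a divisor $E$ over $(X,\Delta)$ is $1+\operatorname{ord}_E\Theta$, so it does not depend on the model $X$. If the pair is lc, its lc places are exactly the divisors along which $\Theta$ has a pole.

The residue of $\Theta$ along a reduced component $D$ of $\Delta$ has divisor $-\operatorname{Diff}(\Delta-D)$ on the normalisation of $D$. We use adjunction, its inversion, and the description of lc centres of dlt pairs as in [KM2, Section 5.4] and [K2, Chapter 4].

**Theorem 3.1** (Birkar [Bi, Theorem 1.8]). *Let $(X,\Delta)$ be a $\mathbb Q$–factorial dlt pair, projective with connected fibres over a smooth curve $T$. Suppose that $K_X+\Delta\sim_{\mathbb Q}M\ge0$, where $M$ is supported on some, but not all, of the components of one fibre. Then a $(K_X+\Delta)$–minimal model program over $T$ with ample scaling terminates, and contracts exactly the components of $M$.*

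**Theorem 3.2** (Kollár [K2, 4.37 and 4.40]). *Let $(X,\Delta)$ be a dlt pair with $K_X+\Delta\sim0$.*

1. *If $X$ is projective, then $\lfloor\Delta\rfloor$ has at most two connected components.*
2. *If $X\to T$ is projective with connected fibres, then the lc centres that are minimal among those meeting a given fibre are birational to one another.*

**Lemma 3.3.** *Let $X$ be $\mathbb Q$–factorial and klt, and let $g\colon X\to B$ be a projective contraction with $K_X$ pulled back from $B$. Let $A$ be a divisor that is $g$–ample over a non-empty open set $B'$. Then there is a crepant birational contraction $X\dashrightarrow X^a$ over $B$, which is an isomorphism over $B'$, such that the transform of $A$ is $\mathbb Q$–Cartier and relatively ample.*

*Proof.* The divisor $A$ is $g$–big. Choose a klt boundary $\Delta\sim_{\mathbb Q,g}\varepsilon A$ and take the log canonical model of $(X,\Delta)$ over $B$ [BCHM, Theorem 1.2]. ∎

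### Fano 3–folds

**Theorem 3.4.**

1. (Namikawa [N2]; see [CHNP, Theorem 4.17].) *A Gorenstein terminal Fano 3–fold deforms to a smooth Fano 3–fold of the same degree, Picard rank and index.*
2. (Iskovskikh, Mori–Mukai; see [IP, Chapter 12] and [MM].) *If a smooth Fano 3–fold has Picard group $\mathbb ZH$ and $-K=rH$, then $rH^3\in\Sigma$. Every element of $\Sigma$ occurs with $r=1$. No smooth Fano 3–fold, of any Picard rank, has $(-K)^3=60$.*
3. (Prokhorov [Pr, Theorem 1.2].) *A non-Gorenstein $\mathbb Q$–factorial terminal Fano 3–fold of Picard rank one has $(-K)^3\le125/2$.*

## 4 Smoothing with the K3 surface held fixed

### Deformations of pairs

Let $(X,S)$ be an anticanonical pair with polarising lattice $N$. Let $U$ be the smooth locus of $X$, and let $\pi\colon\tilde X\to X$ be a resolution that is an isomorphism over $U$. There is a 3–form on $\tilde X$ with a simple pole along $S$ and no other pole. Contraction with this form gives a map
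$$T_{\tilde X}(-\log S)\to\Omega^2_{\tilde X}(\log S),$$
which is an isomorphism over $U$. There it identifies the sequence $0\to T(-S)\to T(-\log S)\to T_S\to0$ with the residue sequence
$$0\to\Omega^2\to\Omega^2(\log S)\to\Omega^1_S\to0.\tag{$*$}$$

Let $\operatorname{Def}(S,N)$ be the smooth germ of deformations of $S$ on which $N$ stays algebraic. Its tangent space is $N^\perp\subset H^1(\Omega^1_S)\cong H^1(T_S)$. The following computation is Beauville's [Be].

**Lemma 4.1.** *The image of $H^1(\tilde X,\Omega^2(\log S))\to H^1(\Omega^1_S)$ is $N^\perp$.*

*Proof.* The next map in the cohomology sequence of $(*)$ is, up to a constant, Serre dual to the restriction $H^1(\Omega^1_{\tilde X})\to H^1(\Omega^1_S)$. Since $H^2(\mathcal O_{\tilde X})=0$, the group $H^1(\Omega^1_{\tilde X})$ is spanned by divisors. Its image is therefore $N\otimes\mathbb C$. ∎

**Proposition 4.2.** *Suppose either that $X$ is weak Fano, or that $(X,S)$ is fibred with $X$ $\mathbb Q$–factorial and terminal. Then there is a deformation of $(X,S)$ through anticanonical pairs $(X_t,S_t)$, over a smooth germ $B$, such that:*

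1. *every line bundle on $X$ extends to the family;*
2. *the induced map $p\colon B\to\operatorname{Def}(S,N)$ is a submersion;*
3. *in the fibred case, every $(X_t,S_t)$ is fibred, $\mathbb Q$–factorial and terminal, and every Kodaira–Spencer map $T_tB\to H^1(U_t,T(-\log S_t))$ is surjective, where $U_t$ is the smooth locus of $X_t$.*

*Proof.* Part (1) holds for any small deformation, by Lemma 2.3(1). Since $X$ is $\mathbb Q$–factorial, it follows that $p$ takes values in $\operatorname{Def}(S,N)$. By Lemma 4.1, part (2) holds as soon as $B$ is smooth and the Kodaira–Spencer map at the origin is surjective.

If $X$ is weak Fano, its deformations are unobstructed [Mi], and $H^1(\mathcal O_S(S))=0$. So the Kuranishi space of the pair is smooth, and we take it as $B$. This case is also contained in [KLPZ, Theorem 3.4].

In the fibred case, choose a second smooth fibre $S'$ near $S$. Let $M\to X$ be the double cover branched along $S+S'$, with involution $\iota$. Then $M$ is terminal, $K_M\sim0$, and $H^1(\mathcal O_M)=H^1(\mathcal O_X)\oplus H^1(K_X)=0$. By Namikawa [N1, Theorem 1], the Kuranishi space of $M$ is smooth. It is universal because $H^0(T_M)=0$, so $\iota$ acts on the Kuranishi family.

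Let $B$ be the fixed locus in the base, which is smooth, and put $X_t=M_t/\iota$. The branch divisor of $M_t\to X_t$ is a disjoint union of K3 surfaces $S_t+S'_t$. For small $t$ we have the following.

- The 3–fold $X_t$ is projective and $S_t\sim S_t'\sim-K_{X_t}$, by Lemma 2.3(1).
- Its singularities are isolated compound Du Val (cDV) points, and it is $\mathbb Q$–factorial by [KM1, 12.1.10].
- It is simply connected by van Kampen's theorem. Indeed, the link and the nearby fibres of an isolated 3–fold hypersurface singularity are simply connected.

By Schlessinger's theorem, the first order deformations of $M_t$ form the space $H^1(M_t^{\rm reg},T)$. By openness of versality, the Kodaira–Spencer map of the Kuranishi family maps onto this space. Taking $\iota$–invariants, we see that $T_tB$ maps onto $H^1(U_t,T(-\log(S_t+S'_t)))$. This group maps onto $H^1(U_t,T(-\log S_t))$, because $H^1(\mathcal O_{S'_t})=0$. ∎

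### The smoothing theorem

We use one local result of Namikawa–Steenbrink [NS, Theorem 2.2]. Let $\pi$ be a good resolution of an isolated cDV point $x$. If $(R^1\pi_*\Omega^1)_x$ is spanned by classes of analytic line bundles, then $x$ is a smooth point or an ordinary double point.

**Proposition 4.3.** *Let $(X,S)$ be a fibred anticanonical pair with $X$ $\mathbb Q$–factorial and terminal. Then there is a block $(Z,S)$, with the same K3 surface, such that $N(X,S)\subset N(Z,S)$.*

*Proof.* Take the family of Proposition 4.2. The fibre $B_0=p^{-1}(0)$ is smooth, and the family of K3 surfaces is trivial over it. Since line bundles extend, it suffices to prove that $X_t$ is smooth for some $t\in B_0$.

Take a log resolution of the total space over $B_0$ that is an isomorphism over its smooth locus. By Sard's theorem, we can choose $t\in B_0$ near which this is a smooth family of good resolutions. Drop the subscript $t$, and write $\pi\colon\tilde X\to X$ for the fibre there.

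We claim that $H^1(\tilde X,\Omega^2)\to H^1(U,\Omega^2)$ is surjective. Let $\xi\in H^1(U,\Omega^2)$, and let $\xi'$ be its image in
$$H^1(U,\Omega^2(\log S))\cong H^1(U,T(-\log S)).$$
By Proposition 4.2(3), $\xi'$ is the Kodaira–Spencer class of some $v\in T_tB$. Its image in $H^1(T_S)$ is zero, so $v$ is tangent to $B_0$. The simultaneous resolution now shows that $\xi'$ extends to $H^1(\tilde X,T(-\log S))$, and hence to $H^1(\tilde X,\Omega^2(\log S))$.

This extension has zero residue, so it comes from a class in $H^1(\tilde X,\Omega^2)$. Since $H^0(\Omega^1_S)=0$, the map $H^1(U,\Omega^2)\to H^1(U,\Omega^2(\log S))$ is injective. So that class restricts to $\xi$, which proves the claim.

Let $E=\tilde X\setminus U$. By the claim, $H^2_E(\tilde X,\Omega^2)\to H^2(\tilde X,\Omega^2)$ is injective. By duality, the restriction
$$H^1(\tilde X,\Omega^1)\to\bigoplus_{x\in\operatorname{Sing}X}(R^1\pi_*\Omega^1)_x$$
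is surjective. The left side is spanned by divisors. As $X$ is $\mathbb Q$–factorial, it is spanned by exceptional divisors and pull-backs of Cartier divisors, and the latter map to zero. So each $(R^1\pi_*\Omega^1)_x$ is spanned by exceptional divisors. By the result quoted above, any singular point $x$ is an ordinary double point.

Suppose that there is such a point, and take an analytic plane in $X$ through $x$. After adding an exceptional $\mathbb Q$–divisor, its proper transform has degree zero on every curve over $x$. Pass to a common resolution of $\tilde X$ and a local small resolution of $x$. The negativity lemma shows that this divisor is pulled back from the transform of the plane on the small resolution. But that transform has degree $\pm1$ on the exceptional curve. This contradiction shows that $X$ is smooth. ∎

We can now use a completely arbitrary anticanonical pencil through $S$.

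**Theorem 4.4.** *Let $(X,S)$ be an anticanonical pair, and suppose that $\mathcal O_S(S)\cong\mathcal O_S(C)$ for an effective divisor $C$, possibly singular, non-reduced or zero. Then there is a block $(Z,S)$ with $N(X,S)\subset N(Z,S)$.*

*Proof.* Let $X'$ be the blow-up of $X$ along the subscheme $C$. Choose local coordinates $(x,y,s)$ in which $S=\{s=0\}$ and $C=\{s=c(x,y)=0\}$. Then $X'$ has two charts,
$$\{s=a\,c(x,y)\}\qquad\text{and}\qquad\{sb=c(x,y)\}.$$
The first is smooth and contains the proper transform $\{a=0\}\cong S$. The second has cDV singularities, which are canonical.

The form $ds\wedge dx\wedge dy/s$ equals $da\wedge dx\wedge dy/a$ on the first chart, and generates the canonical sheaf on the second. So $S$ is anticanonical in $X'$. Its normal bundle is $\mathcal O_S(S)\otimes\mathcal O_S(-C)$, which is trivial. Now apply Proposition 4.3 to a terminalisation of $X'$. ∎

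*Remark.* For smooth $X$ and reduced $C$ with smooth components, no smoothing is needed [CHNP, Propositions 4.24 and 4.25]. Together with Saint-Donat's description of fixed curves [SD], that already gives *some* block from each weak Fano 3–fold. It is the singular case that lets us prescribe $S$.

## 5 Every lattice polarised K3 surface occurs

### Limits of blocks

Let $(T,0)$ be a smooth pointed curve, and put $T^\circ=T\setminus\{0\}$.

**Proposition 5.1.** *Let $\mathcal S\to T$ be a smooth projective family of K3 surfaces. Suppose that its restriction $\mathcal S^\circ$ to $T^\circ$ lies in a smooth projective family of blocks $(\mathcal Z^\circ,\mathcal S^\circ)\to T^\circ$. Let $\mathcal L_1,\dots,\mathcal L_r$ be line bundles on $\mathcal S$ whose restrictions to $\mathcal S^\circ$ extend to $\mathcal Z^\circ$, with $\mathcal L_1$ relatively ample.*

*Then there is a fibred anticanonical pair $(Z_0,S_0)$, where $S_0$ is the central fibre of $\mathcal S$, whose polarising lattice contains every $\mathcal L_i|_{S_0}$.*

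*Proof.* We freely shrink $T$ and make finite base changes, and we assume that $0$ is the divisor of a function $t$. We construct three models $\mathcal Z_1,\mathcal Z_2,\mathcal Z_3$, projective over $T$. On $\mathcal Z_i$, write $\mathcal S_i$ for the closure of $\mathcal S^\circ$ and $F_i$ for the central fibre.

*Step 1: a dlt model.* By semistable reduction, $\mathcal Z^\circ$ has a smooth extension on which the central fibre and the closure of $\mathcal S^\circ$ form a reduced simple normal crossing divisor. The log canonical class is trivial on the other fibres, so it is represented by a divisor supported in the central fibre. After adding a multiple of that fibre, this divisor is effective and omits a component.

Theorem 3.1 gives a $\mathbb Q$–factorial dlt pair $(\mathcal Z_1,\mathcal S_1+F_1)$, unchanged over $T^\circ$, and a 4–form $\Theta$ with
$$\operatorname{div}\Theta=-\mathcal S_1-F_1 .$$

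Let $\theta$ be the residue of $\Theta$ along $\mathcal S_1$. By adjunction, $\theta$ has at most a simple pole along any divisor on any model, and it has a pole over $0$. On the smooth model $\mathcal S$ its divisor is a multiple of $S_0$, so this divisor is $-S_0$. Consequently:

$(\dagger)$ *$S_0$ is the only divisor, on any model of $\mathcal S$, along which $\theta$ has a pole.*

*Step 2: the central fibre is a chain.* By $(\dagger)$, the surface $\mathcal S_1\cap F_1$ is irreducible and is a minimal lc centre. By Theorem 3.2(2), all minimal lc centres are surfaces. So $\mathcal S_1+F_1$ has no triple intersections, and its double surfaces are pairwise disjoint.

By Theorem 3.2(1), each component of $F_1$ contains at most two double surfaces. The dual graph of $\mathcal S_1+F_1$ is connected, and $\mathcal S_1$ has valency one, so the graph is a chain. Let $W\subset F_1$ be the component at the other end. It contains a single double surface, and forms a plt pair with it. Thus the residue $\eta$ of $\Theta$ along $W$ has exactly one polar divisor among all models of $W$, and the pole is simple.

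*Step 3: an irreducible central fibre.* We have
$$K_{\mathcal Z_1}+\mathcal S_1+F_1-\tfrac12W\sim_{\mathbb Q}\tfrac12(F_1-W).$$
Theorem 3.1 contracts $F_1-W$. The result is a $\mathbb Q$–factorial klt model $\mathcal Z_2$, unchanged over $T^\circ$, whose central fibre $F_2$ is the transform of $W$.

On the normalisation $\nu\colon F_2^\nu\to F_2$ we have
$$-\operatorname{div}\eta=\operatorname{Diff}(0)+\nu^*\mathcal S_2 .$$
Both terms on the right are effective, and the second is non-zero. By Step 2, their sum is a prime divisor $D$. So all coefficients of $\operatorname{Diff}(0)$ are less than one, and $F_2$ is regular in codimension one.

Being Cartier in a klt variety, $F_2$ is Cohen–Macaulay, and hence it is normal. It follows that $\mathcal Z_2$ is smooth at the codimension one points of $F_2$, and that $\mathcal S_2|_{F_2}=D$. The pair $(F_2,D)$ is plt. In particular $F_2$ is klt, so $(\mathcal Z_2,F_2)$ is plt by inversion of adjunction.

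*Step 4: the fibration extends.* The direct image of $\mathcal O(\mathcal S_2)$ on $T$ is locally free of rank two. We may assume that it has a basis $1,z$, where the rational function $z$ defines the fibration on each block.

The restriction $z|_{F_2}$ is not a constant $c$, since otherwise $(z-c)/t$ would also be a section. So this restriction has a pole along $D$. Hence the effective divisor $\mathcal R=\operatorname{div}z+\mathcal S_2$ does not contain $D$.

Over $T^\circ$, the divisors $\mathcal R$ and $\mathcal S_2$ are disjoint. Their intersection is therefore a proper closed subset of $D$. It is also of pure dimension two, because $\mathcal R$ is $\mathbb Q$–Cartier, so it is empty. Thus $z$ defines a morphism $\mathcal Z_2\to\mathbb P^1\times T$, and $\mathcal S_2\sim-K_{\mathcal Z_2}$ is the pull-back of $\{\infty\}\times T$.

*Step 5: recovering $S_0$.* Extend $\mathcal L_1|_{\mathcal S^\circ}$ to a divisor $A$ on $\mathcal Z_2$. It is relatively ample over a neighbourhood of $\{\infty\}\times T^\circ$. Let $\mathcal Z_3\to\mathbb P^1\times T$ be the model given by Lemma 3.3.

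The divisors $F_3$ and $\mathcal S_3$ are prime, and are pulled back from $\mathbb P^1\times T$. The pair $(\mathcal Z_3,F_3)$ is plt, because it is crepant to $(\mathcal Z_2,F_2)$. So $Z_0:=F_3$ is normal, klt and Gorenstein, and hence canonical. The pair $(\mathcal Z_3,\mathcal S_3)$ is plt over $T^\circ$ and remains lc when we add $F_3$. It is therefore plt, and $\mathcal S_3$ is normal.

On $\mathcal S_3$ we have $\operatorname{div}\theta=-F_3|_{\mathcal S_3}$. By $(\dagger)$, the birational map $\mathcal S_3\dashrightarrow\mathcal S$ is an isomorphism in codimension one. It identifies the relatively ample classes $A|_{\mathcal S_3}$ and $\mathcal L_1$, since they agree over $T^\circ$ and the central fibres are prime and principal. So it is an isomorphism.

Thus $S_0$ is a smooth Cartier divisor on $Z_0$, and both $Z_0$ and $\mathcal Z_3$ are smooth along it. It is anticanonical, with trivial normal bundle. Each $\mathcal L_i$ is the restriction of a Weil divisor on $\mathcal Z_3$, so $\mathcal L_i|_{S_0}$ is the restriction of a Weil divisor on $Z_0$.

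It remains to show that $Z_0$ is simply connected. The general fibre of $\mathcal Z_3$ is normal and birational to a block, so it is simply connected. Over a small disc around $0$, the normal space $\mathcal Z_3$ retracts onto $Z_0$. Its fundamental group is a quotient of that of the bundle over the punctured disc, which is generated by any lift of a loop around $0$. A local section through a point of $S_0$ contracts such a lift. ∎

### The existence theorem

Let $N\subset L$ be a primitive sublattice. We call a K3 surface $S$ *$N$–polarised* if it has a marking $H^2(S;\mathbb Z)\cong L$ under which $N$ lies in $\operatorname{Pic}S$ and contains an ample class. The Picard group may be larger than $N$, and we fix no Weyl chamber.

**Theorem 5.2.** *Let $(Y,S_Y)$ be a weak Fano 3–fold with a smooth anticanonical divisor, or any block. Use a marking of $S_Y$ to regard $N=N(Y,S_Y)$ as a sublattice of $L$. Let $S$ be any $N$–polarised K3 surface.*

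1. *There is a block $(Z,S)$ with $N\subset N(Z,S)$. Hence $Z\setminus S$ is a simply connected ACyl Calabi–Yau 3–fold with holonomy $\mathrm{SU}(3)$, asymptotic to $\mathbb R^+\times\mathbb S^1\times S$.*
2. *Every Kähler class of $S$ in $N_{\mathbb R}$ is a limit of realised classes. If $\operatorname{Pic}S=N$, the realised classes contain a dense open subset of the ample cone.*

*Proof.* We first reduce to the case where $Y$ is a block. If $Y$ is weak Fano, Proposition 4.2 lets us deform the pair slightly so that $\operatorname{Pic}S_Y=N$. The normal bundle of $S_Y$ still has positive square and positive degree, so it is effective. Theorem 4.4 then gives a block with the same K3 surface and with polarising lattice $N$.

(1) The period domain
$$\{[\sigma]\in\mathbb P(N^\perp\otimes\mathbb C):\sigma^2=0,\ \sigma\bar\sigma>0\}$$
has two components, exchanged by conjugation. Replacing $Y$ by its complex conjugate if necessary, we may assume that the periods of $S_Y$ and $S$ lie in the same component $\mathcal D$. Let $\Gamma$ be the group of isometries of $L$ that fix $N$ pointwise and preserve $\mathcal D$. Then $\mathcal D/\Gamma$ is an irreducible quasi-projective variety, and period maps of algebraic families into it are algebraic [Bo].

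Embed $Y$ by a sufficiently ample line bundle. The deformations in Proposition 4.2 all appear in the Hilbert scheme of pairs, and their periods fill an open subset of $\mathcal D$. So there is a smooth irreducible variety $H$ carrying a projective family of blocks, deformation equivalent to $(Y,S_Y)$, whose period map has maximal rank somewhere. The monodromy on the Picard groups of these blocks fixes an ample class, so it is finite by the Hodge index theorem. After a finite cover it is trivial, and we obtain a dominant morphism $H\to\mathcal D/\Gamma$.

Fix a class $h\in N$ that is ample on $S$. The moduli theory of lattice polarised K3 surfaces [Be, Do] gives an irreducible variety $G$ carrying a family of $N$–polarised K3 surfaces, with the following properties: $h$ is relatively ample, $S$ is the fibre over a point $g_0$, and $G\to\mathcal D/\Gamma$ is dominant.

A very general fibre over $G$ has Picard group $N$. By the Torelli theorem, it is isomorphic to the K3 surface of a block parametrised by $H$. If $G$ is a point, this proves (1). Otherwise, consider the scheme of isomorphisms between the two families of K3 surfaces over $G\times H$. It is a countable union of varieties, so one of them, say $I$, dominates $G$.

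Choose an irreducible curve in $G$ through $g_0$ and a very general point, and a curve in $I$ dominating it. After normalising and completing over $g_0$, we obtain a pointed curve $(T,0)$ and a family $\mathcal S\to T$ with central fibre $S$, such that $\mathcal S^\circ$ lies in a family of blocks $\mathcal Z^\circ$.

For very general $t$, the group $\operatorname{Pic}S_t=N$ has the same rank as the polarising lattice of the block, so the two coincide. Hence positive multiples of $h$ and of a basis of $N$ are restrictions of line bundles on $Z_t$. By Lemma 2.3(1) and the triviality of the monodromy, these extend over $\mathcal Z^\circ$ after a base change and shrinking. Now apply Proposition 5.1, and then Theorem 4.4 with $C=0$.

(2) Put $N'=N(Z,S)$, and let $k\in N'_{\mathbb Q}$ be ample. A positive multiple of $k$ is the restriction of a divisor $A$ on $Z$. Apply Lemma 3.3 to $Z\to\mathbb P^1$ and $A$, and let $Z'$ be a terminalisation of $Z^a$.

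Both $Z$ and $Z'$ are minimal models over $\mathbb P^1$, so they are related by flops, and $Z'$ is smooth [K1]. They agree near $S$. Thus $(Z',S)$ is a block with polarising lattice $N'$.

For $m\gg0$, the transform of $A+mS$ is ample on $Z^a$. Its pull-back to $Z'$ is nef, and restricts to a multiple of $k$ on $S$. By Theorem 2.4, the image of the Kähler cone of $Z'$ consists of realised classes. This image is open in $N'_{\mathbb R}$ and has $k$ in its closure. Since rational classes are dense, (2) follows. ∎

## 6 Which K3 surfaces occur?

**Theorem 6.1.** *For a complex K3 surface $S$, the following are equivalent.*

- (a) *For some Ricci-flat Kähler metric on $S$, there is an ACyl Calabi–Yau 3–fold with holonomy $\mathrm{SU}(3)$ asymptotic to $\mathbb R^+\times\mathbb S^1\times S$.*
- (b) *$S$ is an anticanonical divisor in a smooth projective 3–fold.*
- (c) *$S$ carries a line bundle whose square lies in $\Sigma=\{2,4,\dots,18,22\}$.*

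*When these hold, the 3–fold in* (a) *can be taken to be simply connected.*

The implication (a)⇒(b) is Theorem 2.4(2). We prove the other two in turn.

### Existence

*Proof of* (c)⇒(a). By Theorem 2.4(1), it suffices to find a block $(Z,S)$. Condition (c) implies that $S$ is projective. Choose $h\in\operatorname{Pic}S$ such that $d=h^2$ is the least element of $\Sigma$ that is represented. After a change of sign and reflections in roots, $h$ is nef.

Suppose first that $d\ge4$. By minimality, $h$ is primitive. If a root $E$ were orthogonal to $h$, then
$$(h-E)^2=d-2\in\Sigma\quad\text{if }d\le18,\qquad (h-2E)^2=14\quad\text{if }d=22.$$
Both contradict minimality, so $h$ is ample.

By Theorem 3.4(2) and the Lefschetz theorem, there is a Fano 3–fold with polarising lattice $N=\langle d\rangle$. The primitive vectors of square $d$ in $L$ form a single orbit, so $S$ is $N$–polarised. Theorem 5.2 gives the block.

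Now suppose that $d=2$. By Saint-Donat [SD], either $|h|$ defines a generically two-to-one map to $\mathbb P^2$, or $S$ has an elliptic fibration with a section. Let $\sigma$ be the covering involution in the first case, and fibrewise inversion in the second. The quotient $S/\sigma$ is rational, so $\sigma$ is non-symplectic and fixes a non-empty curve.

We use the construction of Kovalev–Lee [KL]. Divide $S\times\mathbb P^1$ by $(\sigma,\,z\mapsto1/z)$. The quotient is simply connected, since the involution has fixed points. The form $\Omega_S\wedge dz/z$ descends, so the image of $S\times\{0\}$ is anticanonical. It lies in the smooth locus and has trivial normal bundle. Blowing up the curves of $A_1$ singularities gives a block. ∎

### The obstruction

The following lemma will deal with non-Gorenstein Fano 3–folds.

**Lemma 6.2.** *Let $P$ be an even lattice that represents no element of $\Sigma$, and let $R\subset P$ be a negative definite root lattice. Suppose that $P$ contains a vector $A+\lambda$, where $A\in P_{\mathbb Q}$ is orthogonal to $R$,*
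$$0<A^2\le125/2\qquad\text{and}\qquad\lambda\in R^*\setminus R .$$
*Then $R=\mathbb ZE$ has rank one, and $A=D+\frac12E$ for some $D\in P$ with $D^2=60$ and $D\cdot E=1$.*

*Proof.* Let $M\in P$ be a positive multiple of $A$. Suppose that $R$ contains four mutually orthogonal roots $E_1,\dots,E_4$. By Lagrange's theorem we can write $M^2/2-1=\sum a_i^2$. Then $(M-\sum a_iE_i)^2=2$, which is excluded.

The lattices of types $D$ and $E$ contain four orthogonal roots, and $A_n$ contains $\lceil n/2\rceil$. So $R=\bigoplus A_{n_i}$ with $\sum\lceil n_i/2\rceil\le3$.

After changing $\lambda$ by an element of $R$, each of its components is zero or a fundamental weight. The $b$th fundamental weight of $A_n$ has square $-b(n+1-b)/(n+1)$, which is at least $-\frac23\lceil n/2\rceil$. Hence $-2\le\lambda^2<0$.

Put $D=A+\lambda$. Then $D^2=2n$ with $0\le n\le31$, and some simple root $E$ has $D\cdot E=1$. If $n=0$, then $(2D+E)^2=2$. In general
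$$(D-kE)^2=2\bigl(n-k(k+1)\bigr),$$
and this lies in $\Sigma$ in the following cases.

| $k$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $n$ | 1–9 | 10, 11 | 12–15 | 16–21 | 22–29, 31 |

So $n=30$, and $D'=D-4E$ has square $20$. Suppose that $R$ has another simple root $E'$. If $E'$ is adjacent to $E$, then $D'\cdot E'=-4$ and $(D'+E')^2=10$. Otherwise $D'\cdot E'$ is $0$ or $1$, and $(D'-E')^2$ is $18$ or $16$. Hence $R=\mathbb ZE$ and $\lambda=-\frac12E$. ∎

*Proof of* (b)⇒(c). Let $S\in|-K_Z|$ with $Z$ smooth and projective. Suppose that $P=\operatorname{Pic}S$ represents no element of $\Sigma$.

Since $K_Z$ is not pseudo-effective, the minimal model program ends with a Mori fibre space $X\to B$, where $X$ is $\mathbb Q$–factorial and terminal. The transform $S_X$ of $S$ is anticanonical, so it is non-zero. The pair $(X,S_X)$ is crepant to $(Z,S)$, so it is plt.

As $X$ has isolated singularities, adjunction shows that $S_X$ is a normal klt surface with trivial canonical class. So it has Du Val singularities, and its minimal resolution is $S$.

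Let $R\subset P$ be spanned by the exceptional curves, and let $A\in P_{\mathbb Q}$ be the pull-back of $-K_X|_{S_X}$. The proper transform of a Weil divisor in the class $-K_X|_{S_X}$ has the form $A+\lambda\in P$, with $\lambda\in R^*$. Here $\lambda\in R$ if and only if that Weil divisor is Cartier. We distinguish four cases.

*Case 1: $B$ is a surface.* A general fibre is a $\mathbb P^1$ meeting $S_X$ in two points. Let $\sigma$ be the resulting involution of $S$. The residue theorem on the fibres shows that $\sigma$ changes the sign of the holomorphic 2–form. So $S/\sigma$ is a smooth surface with $p_g=0$.

Its divisors modulo numerical equivalence form a unimodular lattice of signature $(1,m)$, and such a lattice represents $1$ or $2$. Pulling back, we find that $P$ represents $2$ or $4$, a contradiction.

*Case 2: $B$ is a curve.* A general fibre is a smooth del Pezzo surface, of degree $e\le9$. Its class $F\in P$ satisfies $F^2=0$ and $(A+\lambda)\cdot F=e$. For a suitable integer $k$, the even number
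$$(A+\lambda+kF)^2=(A+\lambda)^2+2ke$$
lies between $2$ and $2e\le18$. This is again a contradiction.

*Case 3: $B$ is a point and $X$ is Gorenstein.* Write $-K_X=rH$, where $r$ is the index. The pull-back of $H$ to $S$ has square $rH^3$. This lies in $\Sigma$ by Theorem 3.4(1) and (2), a contradiction.

*Case 4: $B$ is a point and $X$ is not Gorenstein.* Any non-Gorenstein point $x$ lies on $S_X$. Let $X^\sharp$ be the local index one cover at $x$, and $S^\sharp$ the preimage of $S_X$. Then $S^\sharp$ is Cartier, and it is normal because $(X^\sharp,S^\sharp)$ is plt. So the cover stays connected over a punctured neighbourhood of $x$ in $S_X$.

It follows that $K_X|_{S_X}$ is not Cartier at $x$, so $\lambda\notin R$. By Theorem 3.4(3), $A^2=(-K_X)^3\le125/2$. Lemma 6.2 now gives $R=\mathbb ZE$ and $A=D+\frac12E$, with $D^2=60$.

Thus $x$ is the only singular point of $S_X$, and it has type $A_1$. Then $S^\sharp$ is smooth, and hence so is $X^\sharp$. Therefore $x$ is a point of type $\frac12(1,1,1)$, and it is the only non-Gorenstein point of $X$.

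Let $Y\to X$ be the blow-up of $x$, with exceptional plane $\Pi$. Then $Y$ is Gorenstein, terminal and $\mathbb Q$–factorial, of Picard rank two. It contains $S$ as an anticanonical divisor, with
$$-K_Y|_S=D,\qquad \Pi|_S=E.$$
In particular $(-K_Y)^3=60$, and $\operatorname{Pic}(Y)_{\mathbb Q}\to P_{\mathbb Q}$ is injective.

We claim that $D$ is ample. The divisor $D+E$ is the round-up of the nef and big divisor $D+\frac12E$, and it has square $60$. By Kawamata–Viehweg vanishing, $h^0(D+E)=32$.

Suppose that $D\cdot C=-k<0$ for an irreducible curve $C$. Since $D$ is effective by Riemann–Roch, $C$ is a $(-2)$–curve, and $C\ne E$. From $A\cdot C>0$ we get $m:=E\cdot C>2k$. Now $C$ is fixed in $|D|$, and $E$ is fixed in $|D-C|$ because $(D-C)\cdot E=1-m<0$. So $D-C-E$ is effective, and
$$(D-C-E)^2=54+2k+2m\ge62 .$$
Riemann–Roch gives $h^0(D-C-E)\ge33$, which contradicts $h^0(D+E)=32$. So $D$ is nef. If a root $C$ were orthogonal to $D$, then $(D-5C)^2=10$. This proves the claim.

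It follows that $-K_Y$ is nef and big, and that every $K_Y$–trivial curve is disjoint from $S$. A divisor contracted by the anticanonical morphism would therefore restrict to zero on $S$, contradicting injectivity. So the anticanonical model of $Y$ is a Gorenstein *terminal* Fano 3–fold of degree $60$. By Theorem 3.4(1) and (2), no such 3–fold exists. ∎

## 7 Examples

**Example 7.1.** A projective K3 surface of Picard rank one and genus $g$ satisfies the conditions of Theorem 6.1 exactly when $g\le10$ or $g=12$. So a very general K3 surface of any other genus is not the asymptotic K3 surface of any ACyl 3–fold with holonomy $\mathrm{SU}(3)$.

**Example 7.2.** A K3 surface with Picard lattice $\left(\begin{smallmatrix}0&e\\ e&0\end{smallmatrix}\right)$, where $e>0$, occurs exactly when $e\le9$ or $e=11$.

The lattice $\left(\begin{smallmatrix}60&1\\ 1&-2\end{smallmatrix}\right)$ from Lemma 6.2 takes the values $2bc$ with $11\mid b+c$. None of these lies in $\Sigma$. So the geometric argument at the end of Case 4 cannot be replaced by arithmetic.

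**Corollary 7.3.** *Every projective K3 surface of Picard rank at least $12$ satisfies the conditions of Theorem 6.1. For each $\rho$ with $1\le\rho\le11$, some projective K3 surface of Picard rank $\rho$ does not.*

*Proof.* Let $P=\operatorname{Pic}S$ have rank $\rho\ge12$, and let $p$ be a prime. The space $P/pP$ embeds in the nondegenerate space $L/pL$, so its radical has dimension at most $22-\rho\le\rho-2$. Hence $P\otimes\mathbb Z_p$ has an even unimodular summand of rank at least two, and such a summand represents $2$. An indefinite lattice of rank at least four represents every non-zero integer that it represents locally [Ca, Chapter 9]. So $P$ represents $2$.

Now let $\rho\le11$. The quadratic space $L/13L$ has dimension $22$ and determinant $-1$, so it is split. Choose a basis of a totally isotropic subspace of dimension $\rho$, and lift it to $L$. Add to these lifts $13m$ times a basis of a fixed sublattice of signature $(1,\rho-1)$. For large $m$, the resulting vectors span a lattice of that signature.

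Its saturation $P$ reduces modulo $13$ to the isotropic subspace, so every square in $P$ is divisible by $26$. By surjectivity of the period map, $P$ is the Picard lattice of a projective K3 surface. ∎
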